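\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{\bf A Short Proof of Uniform Estimates for Oscillatory Integral
Operators with Polynomial Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shi's uniform sharp $L^p$ estimates
for oscillatory integral operators with weighted homogeneous polynomial phases.
It needs no resolution of singularities, damping estimates, Hardy spaces or
operator van der Corput lemma. It applies to every polynomial phase with
$|\partial_x^k\partial_y^lS|\geq1$, where $k,l\geq 1$ and $k+l\geq3$, and so
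removes the logarithm from the corresponding bilinear estimates of Phong,
Stein and Sturm.
\end{abstract}

\section{Introduction}

Van der Corput's lemma gives a decay rate that is both sharp and uniform over a
large class of phases. We are concerned with estimates of this quality for
the operators
\begin{equation}\label{operator}
T_\lambda f(x)=\int_{\bR}e^{i\lambda S(x,y)}\varphi(x,y)f(y)\,dy,
\end{equation}
where $S$ is real, $\lambda\in\bR$ and $\varphi\in C_0^\infty(\bR^2)$.

For a fixed phase, the sharp $L^2$ decay was found by H\"ormander \cite{H} in
the nondegenerate case and by Phong--Stein \cite{PS97} in the real-analytic
case; see Kang--Kim \cite{KK} for recent global $L^2$ results. Endpoint $L^p$
estimates were obtained by Greenleaf--Seeger \cite{GS}, Yang \cite{Y} and
Shi--Yan \cite{SY} for special phases, and by Xiao \cite{X} for all
real-analytic phases; see also Shi--Xu--Yan \cite{SXY} and Xu \cite{Xu}.
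The constants in these results depend on $S$.

Uniform estimates under a lower bound on $\partial_x^k\partial_y^lS$ were
studied by Carbery--Christ--Wright \cite{CCW}; see also \cite{CW}. For
polynomials of bounded degree, Phong--Stein--Sturm \cite{PSS} obtained the
sharp rate $|\lambda|^{-1/(k+l)}$ on $L^{(k+l)/k}$ up to a power of
$\log(2+|\lambda|)$, which they removed on $L^2$ for smooth cut-offs.
Shi \cite{S} removed it at all of these exponents for the weighted homogeneous
polynomials
\begin{equation}\label{phase}
S(x,y)=\sum_{k\eta+l=d}a_{k,l}x^ky^l,\qquad \eta,d>0.
\end{equation}
Our purpose is to give a simple proof of that result, which is Theorem 1.1
of \cite{S}.

\begin{theorem}\label{main}
Let $S$ be a real polynomial of the form \eqref{phase}, and let $k,l$ be
positive integers with $k\eta+l=d$. If $\lambda a_{k,l}\neq0$, then
\[
\|T_\lambda f\|_{L^p}\leq C\,\|\partial_x\partial_y\varphi\|_{L^1(\bR^2)}\,
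|a_{k,l}\lambda|^{-\frac1{k+l}}\|f\|_{L^p},\qquad p=\frac{k+l}{k},
\]
where $C$ depends only on the degree of $S$.
\end{theorem}

The proof in \cite{S} factors the Hessian $S''_{xy}$, resolves its clusters of
roots, and interpolates between damped operators on $L^2$ and on $L^1$ or an
adapted Hardy space. The proofs of the non-uniform estimates in \cite{X,SXY}
also rely on these tools. We use homogeneity only to see that
$\partial_x^k\partial_y^lS$ is constant. The case $k=l=1$ is then Plancherel's
theorem, and the other cases follow from a more general statement, which is
suited to induction. For a set $\Omega\subseteq\bR^2$ write
\[
T_\Omega f(x)=\int_{\bR}e^{iS(x,y)}\chi_\Omega(x,y)f(y)\,dy,
\]
initially for bounded $f$ of compact support. Algebraic domains, that is, sets
given by polynomial inequalities, are defined in Section 2.

\begin{theorem}\label{general}
Let $k,l$ be positive integers with $k+l\geq3$. Let $S$ be a real polynomial of
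degree at most $N$, and let $\Omega$ be an algebraic domain of type $N$ on which
$|\partial_x^k\partial_y^lS|\geq\mu>0$. Then
\[
\|T_\Omega f\|_{L^p}\leq C(N)\,\mu^{-\frac1{k+l}}\|f\|_{L^p},
\qquad p=\frac{k+l}{k}.
\]
\end{theorem}

Applied to $\lambda S$, this is the bilinear estimate of \cite{PSS} for
$k+l\geq 3$ with no logarithm. It also answers, for these $k,l$ and for
polynomials of bounded degree, the question on uniformity posed in the
introduction of \cite{X}. We have not found it in the literature. The damping
estimates of \cite{S} are neither used nor reproved here.

Sections 3 and 4 treat the case $l=1$. An explicit scale function splits the
operator into pieces indexed by dyadic intervals. One integration by parts shows
that the pieces are almost orthogonal as maps from $L^s$ to $L^2$ for $s<2$, and
a covering argument sums them in $L^p$. In Section 5 we pass from $(k,l-1)$ and
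$(k-1,l)$ to $(k,l)$.

Several of the ingredients have classical sources. The use of $L^s\to L^2$
estimates outside an exceptional set goes back to Fefferman \cite{F}, and to
Chanillo--Christ \cite{CC} for polynomial phases. The scale function is built
like the auxiliary function of a polynomial potential; see Shen \cite{Sh}.
The use of Marcinkiewicz's theorem with a weighted target measure comes from the
proof of Paley's inequality \cite[Chapter XII]{Z}, which underlies the change of
weights in \cite{SY,X,S}. Our version is modelled on Duren's extension of the
Carleson embedding theorem \cite{D}. The induction imitates that in van der
Corput's lemma, and it balances size against oscillation on pieces with almost
disjoint projections, as in \cite{PS97,PSS}.

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $N$ (and on $s$
in Proposition \ref{orth}); the word ``boundedly'' is used in the same sense.
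Note that $k+l\leq N$ unless $\Omega$ is empty. The $L^p$ norm of a function and
the $L^p\to L^p$ norm of an operator are both denoted by $\|\cdot\|_p$, and
$p'$ is the conjugate exponent.

\section{Preliminaries}

\begin{defn}
An \emph{algebraic domain of type $N$} is an intersection of at most $N$ sets of
the form $\{P>0\}$ or $\{P\geq0\}$, where each $P\in\bR[x,y]$ has degree at most
$N$. The whole plane is allowed.
\end{defn}

A subset of a line described by boundedly many polynomial inequalities of
bounded degree is a union of boundedly many intervals, some of which may be
points. Indeed, none of the polynomials changes sign between consecutive points
of the union of their finite zero sets. Every planar set that we project onto an
axis will be a finite intersection of open and closed sets. Such a set is
$\sigma$-compact, so its projections are measurable.

\begin{lemma}\label{poly}
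Let $P,Q\in\bR[t]$ have degree at most $n$, let $J$ be a compact interval, and
let $u\in J$.
\begin{enumerate}
\item[\rm(i)] $|J|^{j+1}|P^{(j)}(u)|\leq C(n)\int_J|P|$ for all $j\geq0$.
\item[\rm(ii)] $\max_J|P|\cdot\max_J|Q|\leq C(n)\max_J|PQ|$.
\item[\rm(iii)] If $|P^{(j)}(u)|\geq1$ and $|P(u)|\leq r^j$ for some $j\geq1$
and $r>0$, then $P$ has a complex zero within distance $nr$ of $u$.
\item[\rm(iv)] If $E\subseteq J$ is a union of at most $n$ intervals and
$|P'|\geq\tau>0$ on $E$, then $|\int_Ee^{iP}|\leq C(n)\tau^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) we may rescale to $J=[0,1]$. Then (i) is the equivalence of
norms in finite dimensions. For (ii), the continuous function $\max_J|PQ|$ does
not vanish on the compact set of pairs with $\max_J|P|=\max_J|Q|=1$.

In (iii), $P$ is nonconstant. Let $R$ be the distance from $u$ to its nearest
zero, and suppose $R>0$. The quotient $P^{(j)}(u)/P(u)$ is a sum of at most $n^j$
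products of $j$ factors $(u-z)^{-1}$, where $z$ runs over the zeros. Hence
$1\leq(nr/R)^j$.

For (iv), cut $E$ at the sign changes of $P''$. On each resulting interval $1/P'$
is monotone, and integration by parts bounds the integral by $4/\tau$.
\end{proof}

The next lemma is a case of Thom's lemma.

\begin{lemma}\label{thom}
Let $H\in\bR[x,y]$ have degree at most $N$. The plane can be partitioned into at
most $2^{N+1}$ algebraic domains of type $N+1$ with the following property:
\begin{equation}\label{sign}
\text{if $(x,y)$ and $(x,y')$ lie in the domain, $H(x,\cdot)$ does not change
sign between $y$ and $y'$.}
\end{equation}
\end{lemma}

\begin{proof}
For each $0\leq j\leq N$ impose one of the conditions $\partial_y^jH\geq0$,
$\partial_y^jH<0$. Fix $x$, and let $J_j$ be the set of $y$ satisfying the chosen
conditions of order at least $j$. Then $J_N$ is $\bR$ or empty. If $J_{j+1}$ is
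an interval, then $\partial_y^jH(x,\cdot)$ is monotone on it, so $J_j$ is an
interval (possibly empty). Thus $J_0$ is an interval, and \eqref{sign} follows.
\end{proof}

Apart from Plancherel's theorem, we quote only three standard results.
\begin{itemize}
\item \emph{Young's inequality:}
$\iint|w(y-y')f(y)g(y')|\,dy\,dy'\leq\|w\|_{s'/2}\|f\|_s\|g\|_s$ for
$1\leq s\leq2$.
\item \emph{Riesz--Thorin} \cite[Chapter XII]{Z}: a linear operator satisfies
$\|T\|_p\leq\|T\|_{p_0}^{1-\theta}\|T\|_{p_1}^{\theta}$ if
$1/p=(1-\theta)/p_0+\theta/p_1$ and $0<\theta<1$.
\item \emph{Marcinkiewicz} \cite[Chapter XII]{Z}: a sublinear operator between
$\sigma$-finite measure spaces that is of weak types $(1,1)$ and $(s,s)$ is
bounded on $L^p$ for $1<p<s$. The bound depends only on $p$, $s$ and the two
weak type constants.
\end{itemize}

Finally, it suffices to prove Theorem \ref{general} for $\mu=1$. Indeed, put
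$t=\mu^{-1/(k+l)}$. Replacing $S(x,y)$ by $S(tx,ty)$ and $\Omega$ by
$t^{-1}\Omega$ changes $\mu$ to $1$ and divides the operator norm by $t$.

\section{Localized Oscillatory Integral Operators on $L^2$}

In this section and the next, $l=1$, $k\geq2$ and $\mu=1$. Writing $H=S''_{xy}$,
we have
\begin{equation}\label{hyp}
|\partial_x^{k-1}H|\geq1\quad\text{on }\Omega.
\end{equation}
After splitting $\Omega$ by Lemma \ref{thom} and enlarging $N$, we may assume
that $\Omega$ is nonempty and satisfies \eqref{sign}. Define the scale function
\[
\rho(x,y)=\max_{1\leq j\leq N}|\partial_x\partial_y^jS(x,y)|^{\frac1{kj-1}}.
\]
For example, $\rho$ is comparable to $|x|$ when $S=x^ky$, and to $1+|x-y|$ when
$S=(x-y)^{k+1}$. For each dyadic interval $I=[m2^n,(m+1)2^n)$, put
\[
\Omega_I=\Big\{(x,y)\in\Omega:\ x\in I,\ \tfrac12|I|<\rho(x,y)\leq|I|\Big\},
\qquad T_I=T_{\Omega_I}.
\]
The sets $\Omega_I$ are disjoint. They cover $\Omega$ up to a subset of the null
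set $\{H=0\}$. The function $T_If$ is supported in $I$, so $T_{I'}^*T_I=0$ unless
one of the two intervals contains the other.

\begin{lemma}\label{kernel}
Let $I'\subseteq I$ be dyadic intervals of lengths $r'\leq r$. The kernel $K$ of
$T_{I'}^*T_I$ satisfies
\[
|K(y',y)|\lesssim\frac{r^{1-k}}{(r')^{-k}+|y-y'|}.
\]
\end{lemma}

\begin{proof}
We have $K(y',y)=\int_Ee^{i\Phi(x)}dx$, where
\[
\Phi(x)=S(x,y)-S(x,y'),\qquad
E=\{x:\ (x,y)\in\Omega_I,\ (x,y')\in\Omega_{I'}\}\subseteq I'.
\]
The set $E$ is a union of boundedly many intervals. We may assume it is nonempty.

\smallskip
\noindent\textbf{Case (i) $|y-y'|\leq(r')^{-k}$.}
Take $x\in E$. Since $\rho(x,y')\leq r'$, Taylor expansion at $y'$ gives
\[
|\partial_x\partial_y^jS(x,y)|
\leq\sum_{m\geq0}\frac{(r')^{k(j+m)-1}(r')^{-km}}{m!}=e\,(r')^{kj-1},
\qquad j\geq1.
\]
Hence $r/2<\rho(x,y)\leq e\,r'$, and
$|K(y',y)|\leq r'\lesssim r^{1-k}(r')^k$.

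\smallskip
\noindent\textbf{Case (ii) $|y-y'|>(r')^{-k}$.}
For each $x\in E$ there is some $1\leq j\leq N$ with
$|\partial_y^{j-1}H(x,y)|>(r/2)^{kj-1}$. By \eqref{sign} and
Lemma \ref{poly}(i),
\[
|\Phi'(x)|=\Big|\int_{y'}^y|H(x,t)|\,dt\Big|
\gtrsim r^{-1}\big(r^k|y-y'|\big)^j\geq r^{k-1}|y-y'|,
\]
where the last step uses $r^k|y-y'|>1$. Lemma \ref{poly}(iv) now gives
$|K(y',y)|\lesssim r^{1-k}|y-y'|^{-1}$.
\end{proof}

\begin{prop}\label{orth}
Let $1\leq s<2$, let $\cF$ be a finite family of dyadic intervals, and let
$f_I\in L^1\cap L^s$ for $I\in\cF$. Then
\[
\Big\|\sum_{I\in\cF}T_If_I\Big\|_2^2\lesssim\sum_{I\in\cF}|I|\,b_I^2,
\qquad b_I=|I|^{-k/s'}\|f_I\|_s.
\]
\end{prop}

\begin{proof}
Since $s'/2>1$, the function $(\delta+|t|)^{-1}$ has $L^{s'/2}$ norm
$C(s)\delta^{2/s'-1}$. For $I'\subseteq I$, Lemma \ref{kernel} and Young's
inequality therefore give
\[
|\langle T_If_I,T_{I'}f_{I'}\rangle|
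\lesssim|I|^{1-k}|I'|^{k-2k/s'}\|f_I\|_s\|f_{I'}\|_s
=|I'|\Big(\frac{|I'|}{|I|}\Big)^{\epsilon}b_Ib_{I'},
\qquad\epsilon=\frac ks-1>0.
\]
Now use $2b_Ib_{I'}\leq b_I^2+b_{I'}^2$. The sum of
$|I'|(|I'|/|I|)^\epsilon$ over all $I'$ contained in a fixed $I$ is
$|I|\sum_{m\geq0}2^{-m\epsilon}$. Its sum over all $I$ containing a fixed $I'$ is
$|I'|\sum_{m\geq0}2^{-m\epsilon}$.
\end{proof}

\section{Oscillatory Integral Operators on $L^{(k+1)/k}$}

Let $Y_I$ be the projection of $\Omega_I$ onto the $y$-axis, so that
$T_If=T_I(f\chi_{Y_I})$. The hypothesis \eqref{hyp} enters through the following
covering lemma.

\begin{lemma}\label{cover}
Let $h\geq0$ be integrable, and let $\cF$ be a family of dyadic intervals such
that $\int_{Y_I}h>|I|^{-k}$ for all $I\in\cF$. Then
$\sum_{I\in\cF}|I|^{-k}\lesssim\int_{\bR}h$.
\end{lemma}

\begin{proof}
Let $I^*$ be the set of points within distance $N|I|$ of $I$. If $y\in Y_I$, there
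is an $x\in I$ with $|H(x,y)|\leq|I|^{k-1}$ and $|\partial_x^{k-1}H(x,y)|\geq1$.
By Lemma \ref{poly}(iii), the nonconstant polynomial $H(\cdot,y)$ has a zero with
real part in $I^*$. Consequently, if the intervals $J^*$ of some family are
pairwise disjoint, then no point lies in more than $N$ of the sets $Y_J$.

We may assume $\cF$ is finite. Go through its members in order of nondecreasing
length, and keep $J$ if $J^*$ misses the enlargements of all intervals kept
before. For each $I\in\cF$ there is then a kept $J$ with $|J|\leq|I|$ and
$I^*\cap J^*\neq\emptyset$. For a given $J$, boundedly many such $I$ have any
given length. Thus
\[
\sum_{I\in\cF}|I|^{-k}\lesssim\sum_{J\text{ kept}}|J|^{-k}
\leq\sum_{J\text{ kept}}\int_{Y_J}h\leq N\int_{\bR}h.\qedhere
\]
\end{proof}

\begin{prop}\label{base}
Theorem \ref{general} holds when $l=1$.
\end{prop}

\begin{proof}
Here $1<p=(k+1)/k\leq3/2$. Fix $s=7/4$, so that $p<s<2$, and define seminorms on
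$L^1+L^s$ by
\[
a_I(f)=\inf\big\{\|u\|_1+|I|^{-k/s'}\|v\|_s:\ f\chi_{Y_I}=u+v\big\}.
\]

\noindent\textbf{Step 1.} We show that
\begin{equation}\label{embed}
\sum_I|I|\,a_I(f)^p\lesssim\|f\|_p^p.
\end{equation}
Give each dyadic interval $I$ the mass $|I|^{-k}$, and consider the sublinear
operator $Vf(I)=|I|^ka_I(f)$ from functions on $\bR$ to functions on this measure
space. Taking $v=0$ or $u=0$, we get
\[
Vf(I)\leq\Big(|I|^k\int_{Y_I}|f|^\sigma\Big)^{1/\sigma},\qquad\sigma\in\{1,s\}.
\]
By Lemma \ref{cover} with $h=|f/t|^\sigma$, the set $\{Vf>t\}$ has measure
$\lesssim t^{-\sigma}\|f\|_\sigma^\sigma$. So $V$ is of weak types $(1,1)$ and
$(s,s)$, and Marcinkiewicz's theorem shows that it is bounded on $L^p$. This is
\eqref{embed}, because $kp-k=1$.

\smallskip
\noindent\textbf{Step 2.} Let $f$ be bounded with compact support, and write
$a_I=a_I(f)$. Given decompositions $f\chi_{Y_I}=u_I+v_I$, apply
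Proposition \ref{orth} with exponent $1$ to the $u_I$ and with exponent $s$ to the
$v_I$. Taking the infimum over the decompositions, we obtain
\begin{equation}\label{l2}
\Big\|\sum_{I\in\cF}T_If\Big\|_2^2\lesssim\sum_{I\in\cF}|I|\,a_I^2
\end{equation}
for every finite family $\cF$.

Fix such a family, put $F=\sum_{I\in\cF}T_If$, and let $t>0$. Outside the union of
the intervals with $a_I>t$, only the terms with $a_I\leq t$ contribute to $F$.
Chebyshev's inequality and \eqref{l2}, applied to these terms, give
\[
|\{|F|>t\}|\lesssim\sum_{a_I>t}|I|+t^{-2}\sum_{a_I\leq t}|I|\,a_I^2.
\]
Multiply by $pt^{p-1}$ and integrate over $t>0$. Since $p\leq3/2<2$, we find
\[
\|F\|_p^p\lesssim\sum_I|I|\,a_I^p\lesssim\|f\|_p^p
\]
by \eqref{embed}. The series $\sum_IT_If$ converges absolutely to $T_\Omega f$
almost everywhere, so Fatou's lemma finishes the proof.
\end{proof}

\section{Proof of the main result}

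\begin{proof}[Proof of Theorem \ref{general}]
We use induction on $k+l$, for all $N$ at once. Proposition \ref{base} covers the
case $l=1$. The case $k=1$ follows by duality, since the transpose of $T_\Omega$
has the same form with $x$ and $y$ interchanged.

Let $k,l\geq2$, $\mu=1$ and $\Omega\neq\emptyset$. Put $q=k+l$ and
\[
A=\partial_x^k\partial_y^{l-1}S,\qquad B=\partial_x^{k-1}\partial_y^lS,
\]
so that $|\partial_yA|=|\partial_xB|\geq1$ on $\Omega$. Up to a null set, $\Omega$
is the disjoint union of the sets
\[
\Omega_{m,n}=\{(x,y)\in\Omega:\ 4^m\leq A^2<4^{m+1},\ 4^n\leq B^2<4^{n+1}\},
\qquad m,n\in\mathbb Z,
\]
which are algebraic domains of type $2N+4$. Let $T_{m,n}$ be the corresponding
operators.

\smallskip
\noindent\textbf{Step 1. Oscillation and size estimates.}
The induction hypothesis for $(k,l-1)$ and $(k-1,l)$ gives
\[
\|T_{m,n}\|_{\frac{q-1}{k}}\lesssim2^{-\frac{m}{q-1}},\qquad
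\|T_{m,n}\|_{\frac{q-1}{k-1}}\lesssim2^{-\frac{n}{q-1}}.
\]
A vertical section of $\Omega_{m,n}$ consists of boundedly many intervals on which
$|A|<2^{m+1}$ and $|\partial_yA|\geq1$. Its measure is therefore $\lesssim2^m$.
In the same way, horizontal sections have measure $\lesssim2^n$. Hence
\[
\|T_{m,n}\|_\infty\lesssim2^m,\qquad\|T_{m,n}\|_1\lesssim2^n.
\]
Interpolate each of these two pairs of estimates by the Riesz--Thorin theorem,
with weights $l/q$ and $k/q$. Both times we arrive at $p=q/k$, since
$\frac lq\cdot\frac k{q-1}+\frac kq\cdot\frac{k-1}{q-1}=\frac kq$. The two
resulting bounds depend only on $j=lm+kn$:
\begin{equation}\label{piece}
\|T_{m,n}\|_p\lesssim c_j:=\min\Big\{2^{-\frac{j}{q(q-1)}},\,2^{\frac jq}\Big\}.
\end{equation}

\noindent\textbf{Step 2. Summation.}
Fix $j$. We claim that any line meets only boundedly many of the sets
$\Omega_{m,n}$ with $lm+kn=j$. Let $P$ and $Q$ be the restrictions of $A^l$ and
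$B^k$ to the line. On the line, all of these sets lie in
\[
\{2^j\leq|PQ|<2^{j+q}\},
\]
which is a union of boundedly many intervals. If $u$ and $v$ belong to the same
interval, then Lemma \ref{poly}(ii), applied on the segment joining them, gives
\[
|P(v)|\,|Q(u)|\lesssim2^j\leq|P(u)|\,|Q(u)|.
\]
Thus $|A|$ varies by a bounded factor on each interval, and only boundedly many
values of $m$ occur there. As $m$ and $j$ determine $n$, the claim follows.

Let $X_{m,n}$ and $Y_{m,n}$ be the projections of $\Omega_{m,n}$ onto the two
axes. By the claim, each of these two families has bounded overlap when $lm+kn=j$
is fixed. For bounded $f,g$ of compact support, \eqref{piece} and H\"older's
inequality now give
\[
|\langle T_\Omega f,g\rangle|
\lesssim\sum_{j\in\mathbb Z}c_j\sum_{lm+kn=j}
\|f\chi_{Y_{m,n}}\|_p\,\|g\chi_{X_{m,n}}\|_{p'}
\lesssim\sum_{j\in\mathbb Z}c_j\,\|f\|_p\|g\|_{p'}
\lesssim\|f\|_p\|g\|_{p'}.
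\]
This closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\eta>0$, the only monomial of \eqref{phase} that is divisible by $x^ky^l$ is
$x^ky^l$ itself. Hence $\partial_x^k\partial_y^lS\equiv k!\,l!\,a_{k,l}$. We claim
that the operator $Uf(x)=\int e^{i\lambda S(x,y)}f(y)\,dy$ satisfies
\[
\|U\|_p\leq C(\deg S)\,|a_{k,l}\lambda|^{-\frac1{k+l}}.
\]
If $k+l\geq3$, this is Theorem \ref{general} for the phase $\lambda S$ and
$\Omega=\bR^2$. If $k=l=1$, then $S$ is the sum of $a_{1,1}xy$, a function of $x$
and a function of $y$, and the claim is Plancherel's theorem.

It remains to insert the cut-off. Since
$\varphi(x,y)=\int_{-\infty}^x\int_{-\infty}^y
\partial_u\partial_v\varphi(u,v)\,dv\,du$, we have
\[
T_\lambda f(x)=\iint_{\bR^2}\partial_u\partial_v\varphi(u,v)\,
\chi_{(u,\infty)}(x)\,U\big(\chi_{(v,\infty)}f\big)(x)\,du\,dv.
\]
Minkowski's inequality gives
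$\|T_\lambda\|_p\leq\|\partial_x\partial_y\varphi\|_{L^1(\bR^2)}\|U\|_p$, and the
theorem is proved.
\end{proof}

\end{document}
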